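\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\PC}{\mathcal{PC}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fh}{f_{\mathrm{hom}}}
\newcommand{\hh}{h_{\mathrm{hom}}}
\newcommand{\ph}{\varphi_{\mathrm{hom}}}

\title{Homogenization of weak membrane energies\\ with degenerate and unbounded coefficients}
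\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a $\Gamma$-convergence result for weak membrane energies whose stiffnesses and breaking thresholds may vanish, may be unbounded and may have infinite range. Under an averaged second moment condition, and without any lower bound, the limit on $GSBV^2$ is a free discontinuity functional whose surface density is that of the associated spin system. The limit is coercive exactly when the spin limit is. For stationary ergodic coefficients we characterize both densities by convex cell problems. This covers the supercritical percolation cluster in every dimension. An example shows that the second moment cannot be replaced by any lower one.
\end{abstract}

\section{Introduction}

The functional of Mumford and Shah \cite{MS} was introduced for image segmentation, and it is also the basic model of brittle fracture in antiplane shear. Apart from a fidelity term it reads
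\[
MS(u)=\int_\Omega|\nabla u|^2\dd x+\Hd(S(u)),
\]
where $S(u)$ is the discontinuity set of $u$. Its lattice version is the weak membrane of Blake and Zisserman \cite{BZ}, a network of springs that are quadratic up to a threshold and then break. Chambolle \cite{Ch95,Ch99} showed that homogeneous networks $\Gamma$-converge to anisotropic variants of $MS$. A heterogeneous network on $\e\Z^d\cap\Omega$ has the energy
\begin{equation}\label{introF}
F_\e(u)=\sum_{i,\xi}\e^d\min\Big\{a^\e_{i,\xi}\Big|\frac{u_{i+\e\xi}-u_i}{\e}\Big|^2,\ \frac{c^\e_{i,\xi}}{\e}\Big\},
\end{equation}
with stiffnesses $a$ and thresholds $c$. The thresholds alone define the spin energy
\[
E_\e(\chi)=\sum_{i,\xi}\e^{d-1}c^\e_{i,\xi}|\chi_{i+\e\xi}-\chi_i|,\qquad \chi_i\in\{0,1\}.
\]

Kreutz \cite{K} considered \eqref{introF} with $a=\one_{\{c>0\}}$ under three assumptions:
\begin{itemize}
\item[(H1)] the nearest-neighbour thresholds are bounded below by a positive constant;
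\item[(H2)] the range of interaction is bounded;
\item[(H3)] the thresholds are bounded above.
\end{itemize}
He proved that a subsequence of $F_\e$ $\Gamma$-converges to
\begin{equation}\label{introlim}
\int_\Omega f(x,\nabla u)\dd x+\int_{S(u)}\varphi(x,\nu_u)\dd\Hd ,
\end{equation}
where $\varphi$ is the density of the $\Gamma$-limit of $E_\e$. If all non-zero thresholds are bounded away from zero, he also identified $f$ with the density of the purely elastic limit.

\bigskip

In the continuum, bulk and surface terms were separated in \cite{BDV,GP,CDSZ1}, and in \cite{CDSZ2} for random media. On lattices, Ruf \cite{R} obtained the separation for finite range energies on stochastic lattices. Bach, Braides and Cicalese \cite{BBC} proved an integral representation for multi-body and long range interactions, and the separation for periodic ones of finite range. Convolution-type energies are treated in \cite{BDSTV}. All these results use upper and lower bounds that hold at every point.

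Degenerate random media have been treated in special geometries. Pellet, Scardia and Zeppieri \cite{PSZ} allow spherical holes at a uniformly positive distance from each other, and ask whether an averaged condition suffices. Braides and Piatnitski use planar percolation to study Bernoulli mixtures of breakable and unbreakable springs \cite{BP08} and dilute spin systems \cite{BP12}. Moment conditions are known to suffice for elastic lattices \cite{NSS} and for integrals with linear growth \cite{RZ}, where only one type of energy is present.

\bigskip

In this article we remove (H1), (H2) and (H3). We assume only averaged upper bounds on the weight
\[
m=a|\xi|^2+\frac{c^2}{a}.
\]
Theorem \ref{main} shows that the limit on $GSBV^2$ is still \eqref{introlim}, with $\varphi$ the spin density. It also replaces (H1) by a condition on the spin system that is necessary and sufficient for the limit to be bounded below by a multiple of $MS$.

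For stationary ergodic coefficients our only assumption is $\EE\sum_\xi m_\xi<\infty$. Theorem \ref{stoch} then gives both densities. The formula for the bulk density is not the usual one: the elastic energy has to be minimized over the closure of the correctors in $L^1(c)$, not in $L^2(a)$. Thus the thresholds can affect the bulk term, but they do not if the surface tension is positive and the nearest-neighbour values of $1/a$ are integrable. As an application we homogenize the weak membrane on the supercritical percolation cluster in any dimension (Corollary \ref{perc}).

Finally, Theorem \ref{sharp} gives stationary ergodic thresholds that satisfy (H1) and (H2) and have all moments of order $q<2$, for which a crack in the membrane is strictly cheaper than the same interface in the spin system. So the exponent $2$ is optimal.

\bigskip

Several of our tools are classical. The localization method is used as in \cite{AC,R,BBC}, the averaging over translated lattices as in \cite{Ch99}, and the coarea formula as in \cite{BDV,GP,K}. The duality between potential and solenoidal fields is that of \cite{JKO}. Convex cell formulas for periodic surface tensions appear in \cite{ChT}, and the duality between flows and cuts in random media in \cite{CT}. The example is in the spirit of the fibre reinforced materials of \cite{BD}. The main difference from \cite{BDV,K,R,PSZ} is that we use neither Lipschitz truncation nor extension into the weak regions, since both need pointwise information. We bound the bulk energy from below by stationary flows that respect the thresholds, and from above by concentrating the error of an approximate corrector on small cracks.

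\bigskip

Section 2 fixes the notation and Section 3 contains the statements. The deterministic theorem is proved in Section 4. In Section 5 we characterize the densities for stationary coefficients, and in Section 6 we construct the example.

\section{Notation and Preliminaries}

Let $d\ge2$ and let $\Omega\subset\R^d$ be a bounded open Lipschitz set. The letters $A,A'$ denote open subsets of $\Omega$, and $Q_\rho(x)$ is the open cube of side $\rho$ centred at $x$. We write $\ell_\zeta(x)=\zeta\cdot x$ and $u_T=(u\wedge T)\vee(-T)$.

For functions of bounded variation we follow \cite{AFP}. We orient the normal $\nu_u$ so that $u^-<u^+$. For $u\in SBV$ we set
\[
\sigma_u=|\nabla u|^2\mathcal L^d+\Hd\llcorner S(u),
\]
and $u\in SBV^2$ if this measure is finite. We put $MS(u,A)=\sup_T\sigma_{u_T}(A)$ if all $u_T$ belong to $SBV(A)$, and $MS(u,A)=+\infty$ otherwise. The space $GSBV^2(\Omega)$ consists of the $u\in L^1(\Omega)$ with $MS(u,\Omega)<\infty$. By reflection in local charts, every $u\in SBV^2(\Omega)\cap L^\infty(\Omega)$ has an extension in $SBV^2(\R^d)\cap L^\infty(\R^d)$ with $\sigma_u(\partial\Omega)=0$. We use it without changing notation.

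\medskip

The parameter $\e$ runs through a sequence tending to $0$, and $Z_\e(A)=\e\Z^d\cap A$. A function on $\e\Z^d$ is identified with its interpolation that is constant on the cells $i+\e[-\frac12,\frac12)^d$. These functions form the space $\PC_\e$. A \emph{bond} is a pair $b=(i,\xi)\in\e\Z^d\times(\Z^d\setminus\{0\})$. Its endpoints are $i$ and $i+\e\xi$, and
\[
D_bu=\frac{u(i+\e\xi)-u(i)}{\e}.
\]
The set of bonds with both endpoints in $A$ is $\cB_\e(A)$.

All $\Gamma$-limits are taken in $L^1(\Omega)$; see \cite{DM}. One prime denotes the $\Gamma$-$\liminf$ and two primes the $\Gamma$-$\limsup$. We use the following case of \cite[Theorem 3]{BFLM}.

\begin{theorem}\label{BFLM}
Let $\mathcal G(\chi,A)$ be defined for $\chi\in BV(\Omega;\{0,1\})$ and open $A\subset\Omega$. Assume that $\mathcal G(\chi,\cdot)$ is the restriction of a Radon measure, that $\mathcal G(\cdot,A)$ depends only on $\chi|_A$ and is $L^1$-lower semicontinuous, and that
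\[
C^{-1}|D\chi|(A)\le\mathcal G(\chi,A)\le C|D\chi|(A).
\]
Then $\mathcal G(\chi,A)=\int_{S(\chi)\cap A}g(x,\nu_\chi)\dd\Hd$ for a Borel function $g$.
\end{theorem}

Let $(\tau_x)_{x\in\Z^d}$ be an ergodic measure preserving action on a probability space $(\Sigma,\PP)$. By the ergodic theorem \cite{Kr}, for every $g\in L^1(\PP)$, almost surely the functions $i\mapsto g(\tau_{i/\e}\omega)$ converge to $\EE g$ weakly in $L^1_{\rm loc}(\R^d)$. The null set does not depend on the sequence $\e$.

For Bernoulli bond percolation on $\Z^d$ with parameter $p>p_c(d)$ we need two known facts. The first is \cite[Theorem 7.68]{G}. The second is a standard consequence of \cite[Theorem 1.1]{AP} and \cite[Chapters 7 and 8]{G}.
\begin{itemize}
\item[(P1)] There is $\beta>0$ such that, with probability tending to $1$, the box $[-n,n]^d$ contains $\beta n^{d-1}$ edge-disjoint open paths joining the faces $x_1=\pm n$.
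\item[(P2)] There are $C,\gamma>0$ such that, with probability at least $1-Ce^{-\gamma r}$, the unique infinite cluster meets $[-r,r]^d$ and any two of its points in $[-3r,3r]^d$ are joined by an open path in $[-Cr,Cr]^d$.
\end{itemize}

\section{The Main Theorem}

Each bond carries numbers $a_b=a_b^\e$ and $c_b=c_b^\e$. Either both are positive, and the bond is called \emph{active}, or both are zero. We set
\[
W_b(z)=\min\{a_bz^2,c_b/\e\},\qquad m_b=a_b|\xi|^2+c_b^2/a_b\qquad(0/0=0).
\]
Note that $c_b|\xi|\le m_b$. For $u\in\PC_\e$, and for $\chi\in\PC_\e$ with values in $\{0,1\}$, we define
\[
F_\e(u,A)=\sum_{b\in\cB_\e(A)}\e^dW_b(D_bu),\qquad
E_\e(\chi,A)=\sum_{b\in\cB_\e(A)}\e^dc_b|D_b\chi| .
\]
Both are extended by $+\infty$ to $L^1(\Omega)$, and we omit $A$ when $A=\Omega$. In the variable $2\chi-1$, the functional $E_\e$ is the spin energy of \cite{K}.

Let $w_\e(i)$ be the sum of $m_b$ over the bonds $b\in\cB_\e(\Omega)$ that have $i$ as an endpoint. We assume:
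\begin{itemize}
\item[(A1)] $\displaystyle\lim_{M\to\infty}\limsup_{\e\to0}\sum_{i:\,w_\e(i)>M}\e^dw_\e(i)=0$.
\item[(A2)] There is $\Lambda>0$ with $\displaystyle\limsup_{\e\to0}\sum_{i\in Z_\e(Q\cap\Omega)}\e^dw_\e(i)\le\Lambda|Q|$ for every cube $Q$.
\item[(A3)] $\displaystyle\lim_{\e\to0}\sum_{b\in\cB_\e(\Omega),\ \e|\xi|\ge\delta}\e^dm_b=0$ for every $\delta>0$.
\end{itemize}

\begin{theorem}\label{main}
Assume (A1)--(A3).
\begin{itemize}
\item[(i)] Along a subsequence, $F_\e$ and $E_\e$ $\Gamma$-converge to functionals $F$ and $E$ with
\begin{align*}
F(u)&=\int_\Omega f(x,\nabla u)\dd x+\int_{S(u)}\varphi(x,\nu_u)\dd\Hd&&\text{for }u\in GSBV^2(\Omega),\\
E(\chi)&=\int_{S(\chi)}\varphi(x,\nu_\chi)\dd\Hd&&\text{for }\chi\in BV(\Omega;\{0,1\}).
\end{align*}
Here $f$ is a Carath\'eodory function, convex in $\zeta$, with $0\le f(x,\zeta)\le C_d\Lambda|\zeta|^2$, and $\varphi$ is a Borel function, even in $\nu$, with $0\le\varphi\le C_d\Lambda$.
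\item[(ii)] The following conditions are equivalent.
\begin{itemize}
\item[(C)] There is $\alpha>0$ such that $E'(\chi,A)\ge\alpha|D\chi|(A)$ for all $A$ and all $\chi\in L^1(\Omega;\{0,1\})$.
\item[(C$'$)] There is $\beta>0$ such that $F'(u,A)\ge\beta MS(u,A)$ for all $A$ and all $u\in L^1(\Omega)$.
\end{itemize}
If they hold, then $F=+\infty$ outside $GSBV^2(\Omega)$ and $f(x,\zeta)\ge\alpha^2|\zeta|^2/\Lambda$.
\item[(iii)] All uniformly bounded sequences with $\sup_\e F_\e(u_\e)<\infty$ are precompact in $L^1(\Omega)$ if and only if all sequences with $\sup_\e E_\e(\chi_\e)<\infty$ are.
\end{itemize}
\end{theorem}

\begin{remark}
In the setting of \cite{K}, (H2) and (H3) make $w_\e$ bounded and give (A1)--(A3). Assumption (H1) gives (C) and the compactness in (iii), because $E_\e(\chi,A)$ then controls the perimeter of $\chi$ on compact subsets of $A$. We thus recover the $\Gamma$-convergence in \cite[Theorem 3.1]{K}. Since the limit is unique, the asymptotic cell formulas given there describe our densities in that case.
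\end{remark}

We turn to stationary coefficients. A \emph{field} is a family $v=(v_\xi)_{\xi\in\Z^d\setminus\{0\}}$ of random variables. Its value on $b=(i,\xi)$ is $v_b=v_\xi(\tau_{i/\e}\omega)$, and we write $\langle v\rangle=\EE\sum_\xi v_\xi$. Let the coefficients be given by fields $a$ and $c$ with
\begin{equation}\tag{M}
\langle a|\xi|^2+c^2/a\rangle<\infty .
\end{equation}
Let $X_1$ and $X_2$ be the spaces of fields, identified when they agree on active bonds, with the norms
\[
\|v\|_1=\langle c|v|\rangle,\qquad\|v\|_2=\langle av^2\rangle^{1/2}.
\]
By (M) and the Cauchy--Schwarz inequality, $X_2$ embeds continuously in $X_1$. It contains the fields $(\ell_\zeta)_\xi=\zeta\cdot\xi$ and $(D\psi)_\xi=\psi\circ\tau_\xi-\psi$ for $\psi\in L^\infty(\PP)$. Let $G_k$ be the closure of $\{D\psi:\psi\in L^\infty(\PP)\}$ in $X_k$, so that $G_2\subset G_1\cap X_2$. We define
\begin{gather*}
\ph(\zeta)=\inf_{g\in G_1}\|\ell_\zeta+g\|_1,\qquad
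\fh(\zeta)=\min_{g\in G_1\cap X_2}\|\ell_\zeta+g\|_2^2,\\
\hh(\zeta)=\min_{g\in G_2}\|\ell_\zeta+g\|_2^2 .
\end{gather*}
The last one is the usual cell formula for unbreakable springs. The function $\ph$ is a seminorm and $\fh$ is a quadratic form. They have the same null space $N=\{\zeta:\ell_\zeta\in G_1\}$.

\begin{theorem}\label{stoch}
Assume (M). Almost surely, (i) and (ii) hold for every $\Omega$, without passing to a subsequence.
\begin{itemize}
\item[(i)] For all $u\in GSBV^2(\Omega)$,
\[
F'(u)=F''(u)=\int_\Omega\fh(\nabla u)\dd x+\int_{S(u)}\ph(\nu_u)\dd\Hd .
\]
For all $\chi\in BV(\Omega;\{0,1\})$ we have $E'(\chi)=E''(\chi)=F'(\chi)$.
\item[(ii)] We have $F'=+\infty$ outside $GSBV^2(\Omega)$ if and only if $N=\{0\}$. If $N=\R^d$, then $F''\equiv0$.
\item[(iii)] If $\EE[1/a_{e_k}]<\infty$ for $k=1,\dots,d$, then $\fh(\zeta)=\min_{\eta\in N}\hh(\zeta+\eta)$. In particular $\fh=\hh$ if moreover $N=\{0\}$.
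\end{itemize}
\end{theorem}

\begin{corollary}\label{perc}
Let only nearest neighbours interact. Let the thresholds be independent and identically distributed, with $\EE c^2<\infty$, and let $a=\one_{\{c>0\}}$ and $p=\PP(c>0)$. If $p>p_c(d)$, then $\ph$ is a norm and almost surely $F_\e$ $\Gamma$-converges to
\[
\kappa(p)\int_\Omega|\nabla u|^2\dd x+\int_{S(u)}\ph(\nu_u)\dd\Hd
\]
on $GSBV^2(\Omega)$, and to $+\infty$ elsewhere. Here $\kappa(p)=\hh(e_1)>0$ is the effective conductivity of Bernoulli percolation, and it depends only on $p$ and $d$. If $p<p_c(d)$, the $\Gamma$-limit is zero.
\end{corollary}

\begin{theorem}\label{sharp}
There are stationary ergodic nearest-neighbour coefficients with $a_{e_k}=1$, $c_{e_k}\ge1$ and $\EE c_{e_k}^q<\infty$ for all $q<2$, and a sequence $\e\to0$, with the following property. For $\Omega=Q_1(0)$ and $\chi=\one_{\{x_1>0\}}$, almost surely
\[
F''(\chi)\le1<2\le E'(\chi).
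\]
Hence Theorem \ref{main}(i) fails along every subsequence.
\end{theorem}

\begin{remark}
When (C) fails we do not identify the limit outside $GSBV^2$, except in the case $N=\R^d$. Condition (C) does not imply compactness, since $u_\e$ is unconstrained at isolated sites. We do not treat the vector-valued or multi-body energies of \cite{R,BBC}, nor the infinite thresholds of \cite{BP08}.
\end{remark}

\section{Asymptotic Analysis}

In this section we assume (A1)--(A3) and prove Theorem \ref{main}. We first show that the limit is a measure in the set variable. We then compare it with the spin energy by a coarea inequality, which yields both the surface density and the coercivity.

Truncation does not increase $F_\e$, so recovery sequences for bounded functions will always be taken uniformly bounded. The function $W_b^{1/2}$ is even, subadditive and non-decreasing in $|z|$. Hence
\begin{equation}\label{mink}
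F_\e(u+v,A)^{1/2}\le F_\e(u,A)^{1/2}+F_\e(v,A)^{1/2}.
\end{equation}
Also, $F_\e(T\chi,A)\le E_\e(\chi,A)$ for all $T>0$.

\begin{lemma}\label{upper}
If $u\in SBV^2(\R^d)\cap L^\infty(\R^d)$, then $F''(u,A)\le C_d\Lambda\,\sigma_u(\overline A)$.
\end{lemma}

\begin{proof}
Fix $r>0$ and set $u^y_\e(i)=u(i+y)$ for $y\in Q_r(0)$. By slicing \cite[Section 3.11]{AFP}, for a.e.\ $y$ and every bond,
\[
W_b(D_bu^y_\e)\le a_b|\xi|^2\int_0^1|\nabla u(i+y+t\e\xi)|^2\dd t+\frac{c_b}\e\,\#\{t\in[0,1]:i+y+t\e\xi\in S(u)\}.
\]
We integrate in $y$, use the area formula for the last term, and recall that $c_b|\xi|\le m_b$. This gives
\[
\int_{Q_r(0)}W_b(D_bu^y_\e)\dd y\le m_b\,\sigma_u\big(Q_r(i)+[0,\e\xi]\big).
\]
If $\e|\xi|<r/2$, the set on the right lies in $Q_{2r}(i)$. The other bonds are negligible by (A3). Therefore
\[
\fint_{Q_r(0)}F_\e(u^y_\e,A)\dd y\le r^{-d}\int_{\R^d}\sum_{i\in Z_\e(A\cap Q_{2r}(x))}\e^dw_\e(i)\dd\sigma_u(x)+o(1).
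\]
By (A2) and Fatou's lemma, the $\limsup$ is at most $2^d\Lambda\sigma_u(A+Q_{2r}(0))$. Moreover, for $\e<r$,
\[
\fint_{Q_r(0)}\|u^y_\e-u\|_{L^1(\Omega)}\dd y\le Cr|Du|(\R^d).
\]
Choose $y=y(\e,r)$ such that both the energy and the distance are at most three times their averages. A diagonal argument as $r\to0$ concludes the proof.
\end{proof}

\begin{lemma}\label{glue}
If $u\in L^\infty(\Omega)$, $A'\Subset A$ and $B\subset\Omega$ is open, then
\[
F''(u,A'\cup B)\le F''(u,A)+F''(u,B).
\]
\end{lemma}

\begin{proof}
Let $u_\e,v_\e\to u$ be bounded recovery sequences on $A$ and on $B$. By (A1),
\begin{equation}\label{equi}
\sum_{i\in Z_\e(\Omega)}\e^dw_\e(i)|u_\e(i)-v_\e(i)|^2\to0 .
\end{equation}
Fix $K\in\mathbb N$ and open sets $A'=A_0\Subset A_1\Subset\dots\Subset A_{3K}\Subset A$. Let $\delta=\min_n\operatorname{dist}(A_n,\R^d\setminus A_{n+1})$. For $0\le k<K$ take a smooth $\theta_k$ with values in $[0,1]$, equal to $1$ on $A_{3k+1}$ and to $0$ outside $A_{3k+2}$. Set $z^k_\e=\theta_ku_\e+(1-\theta_k)v_\e$ on the lattice.

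If $\e|\xi|\ge\delta$, then $W_b(D_bz^k_\e)\le Cm_b/\delta^2$, so these bonds are negligible by (A3). A shorter bond in $\cB_\e(A'\cup B)$ is of one of three types:
\begin{itemize}
\item both endpoints lie in $A_{3k+1}$, where $z_\e^k=u_\e$;
\item both lie in $B\setminus A_{3k+2}$, where $z_\e^k=v_\e$;
\item both lie in $S_k=B\cap A_{3k+3}\setminus A_{3k}$.
\end{itemize}
In the last case we write
\[
D_bz^k_\e=\theta_k(i)D_bu_\e+(1-\theta_k(i))D_bv_\e+(u_\e-v_\e)(i+\e\xi)D_b\theta_k,
\]
and obtain
\[
W_b(D_bz^k_\e)\le3W_b(D_bu_\e)+3W_b(D_bv_\e)+3\|\nabla\theta_k\|_\infty^2m_b|u_\e-v_\e|^2(i+\e\xi).
\]
The $S_k$ are disjoint subsets of $A\cap B$. Averaging over $k$ and using \eqref{equi}, we find $k=k(\e)$ with
\[
F_\e(z^k_\e,A'\cup B)\le(1+3/K)\big(F_\e(u_\e,A)+F_\e(v_\e,B)\big)+o(1).
\]
Since $z^k_\e\to u$, the claim follows as $K\to\infty$.
\end{proof}

By \cite[Theorems 8.5 and 16.9]{DM} we can pass to a subsequence along which $F_\e$ and $E_\e$ $\Gamma$-converge to some $F$ and $E$, and along which
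\[
\cF(u,A):=\sup_{A'\Subset A}F'(u,A')=\sup_{A'\Subset A}F''(u,A')
\]
for all $u$ and $A$. We also set $\cE(\chi,A)=\sup_{A'\Subset A}E'(\chi,A')$. The functional $\cF(\cdot,A)$ is lower semicontinuous, depends only on $u|_A$, and satisfies \eqref{mink}. Moreover,
\begin{equation}\label{FleE}
\cF(T\chi,A)\le\cE(\chi,A)\qquad\text{for all }T>0 .
\end{equation}

\begin{proposition}\label{measure}
For bounded $u$, the set function $\cF(u,\cdot)$ extends to a Borel measure. If moreover $u\in SBV^2(\Omega)$, then $\cF(u,\cdot)\le C_d\Lambda\sigma_u$ and $F(u)=\cF(u,\Omega)$.
\end{proposition}

\begin{proof}
The set function is increasing, inner regular and superadditive on disjoint sets. It is subadditive by Lemma \ref{glue}. So the De Giorgi--Letta criterion \cite[Theorem 14.23]{DM} applies. The bound follows from Lemma \ref{upper}. For a compact $K\subset\Omega$, the two lemmas give
\[
\cF(u,\Omega)\le F(u)\le\cF(u,\Omega)+C_d\Lambda\sigma_u(\overline{\Omega\setminus K}).
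\]
As $K$ exhausts $\Omega$, the last term tends to $C_d\Lambda\sigma_u(\partial\Omega)=0$.
\end{proof}

The next lemma is where the second moment of the thresholds enters.

\begin{lemma}\label{coarea}
Let $s<t$. For $u\in\PC_\e$,
\begin{equation}\label{co1}
\int_s^tE_\e(\one_{\{u>r\}},A)\dd r\le(t-s)F_\e(u,A)+\Big(F_\e(u,A)\sum_{b\in\cB_\e(A)}\e^dm_b\Big)^{1/2}.
\end{equation}
For $u\in L^\infty(\Omega)$,
\begin{equation}\label{co2}
\int_s^t\cE(\one_{\{u>r\}},A)\dd r\le(t-s)\cF(u,A)+\big(\Lambda|A|\cF(u,A)\big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
A bond contributes at most $\e^{d-1}c_b\min\{t-s,\e|D_bu|\}$ to the left side of \eqref{co1}. If $W_b(D_bu)=c_b/\e$, this is at most $(t-s)\e^dW_b(D_bu)$. Otherwise it is at most
\[
\e^dc_b|D_bu|=\e^d(c_b^2/a_b)^{1/2}W_b(D_bu)^{1/2}.
\]
Now \eqref{co1} follows from the Cauchy--Schwarz inequality.

For \eqref{co2}, apply \eqref{co1} to a recovery sequence $u_\e\to u$ on $A'\Subset A$. By (A2), $\limsup_\e\sum_{\cB_\e(A')}\e^dm_b\le\Lambda|A|$. For a.e.\ $r$ we have $\one_{\{u_\e>r\}}\to\one_{\{u>r\}}$. We use Fatou's lemma and then let $A'$ exhaust $A$. The integrands are Borel in $r$, because $r\mapsto\one_{\{u>r\}}$ is right continuous in $L^1$ and $E'(\cdot,A')$ is lower semicontinuous.
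\end{proof}

\begin{proposition}\label{spin}
There is a Borel function $\varphi$, even in $\nu$ and with $0\le\varphi\le C_d\Lambda$, such that for all $\chi\in BV(\Omega;\{0,1\})$ and all $A$,
\[
\cE(\chi,A)=\sup_{A'\Subset A}E''(\chi,A')=\cF(\chi,A)=\int_{S(\chi)\cap A}\varphi(x,\nu_\chi)\dd\Hd .
\]
Moreover, $E(\chi)=\cF(\chi,\Omega)$.
\end{proposition}

\begin{proof}
By \eqref{FleE}, and by \eqref{co2} with $(s,t)=(0,1)$,
\[
\cF(T\chi,A)\le\cF(\chi,A)+\big(\Lambda|A|\cF(\chi,A)\big)^{1/2}.
\]
The finite measures $\cF(T\chi,\cdot)$ and $\cF(\chi,\cdot)$ are concentrated on the Lebesgue null set $S(\chi)$. By outer regularity we conclude that $\cF(T\chi,\cdot)\le\cF(\chi,\cdot)$.

Let $u_\e\to T\chi$ be a recovery sequence on $A$. Use \eqref{co1} with $(s,t)=(T/4,3T/4)$ to select a level $r_\e$ in this interval. Then $\one_{\{u_\e>r_\e\}}\to\chi$, and
\[
E''(\chi,A)\le F''(T\chi,A)+C/T .
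\]
The constant does not depend on $T$, since $F''(T\chi,A)\le C_d\Lambda\Hd(S(\chi))$. Letting $T\to\infty$, we get $E''(\chi,A')\le\cF(\chi,A)$ for $A'\Subset A$. By Proposition \ref{measure} we also get $E(\chi)\le\cF(\chi,\Omega)$. The opposite inequalities follow from \eqref{FleE}.

Finally, apply Theorem \ref{BFLM} to $\cF(\chi,A)+|D\chi|(A)$ and set $\varphi=g-1$. Since $\cF(1-\chi,\cdot)=\cF(\chi,\cdot)\le C_d\Lambda|D\chi|$, we may symmetrize and truncate $\varphi$.
\end{proof}

We define
\begin{equation}\label{deff}
f(x,\zeta)=\limsup_{\rho\to0}\rho^{-d}\cF(\ell_\zeta,Q_\rho(x)).
\end{equation}
By \eqref{mink} and Proposition \ref{measure}, $f(x,\cdot)^{1/2}$ vanishes at $0$ and has Lipschitz constant at most $(C_d\Lambda)^{1/2}$.

\begin{proposition}\label{repr}
For $u\in SBV^2(\Omega)\cap L^\infty(\Omega)$,
\[
\cF(u,\cdot)=f(x,\nabla u)\mathcal L^d+\varphi(x,\nu_u)\Hd\llcorner S(u).
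\]
\end{proposition}

\begin{proof}
Since $\cF(u,\cdot)\le C_d\Lambda\sigma_u$, it suffices to find the densities with respect to $\mathcal L^d$ and to $\Hd\llcorner S(u)$.

\textbf{Step 1:} The bulk part. For a.e.\ $x$, with $\zeta=\nabla u(x)$, we have $\sigma_{u-\ell_\zeta}(Q_\rho(x))=o(\rho^d)$. By \eqref{mink},
\[
\big|\cF(u,Q_\rho(x))^{1/2}-\cF(\ell_\zeta,Q_\rho(x))^{1/2}\big|=o(\rho^{d/2}).
\]
So the Lebesgue density of $\cF(u,\cdot)$ is $f(x,\nabla u(x))$.

\textbf{Step 2:} The lower bound on $S(u)$. Up to an $\Hd$-null set, $S(u)$ is the union over rational $s<t$ of the sets
\[
J_{s,t}=\{x\in S(u):u^-(x)<s<t<u^+(x)\}.
\]
Let $B\subset J_{s,t}$ be a Borel set. For a.e.\ $r\in(s,t)$ the function $\one_{\{u>r\}}$ is in $BV$ and jumps on $B$ with normal $\nu_u$. For $A\supset B$, Proposition \ref{spin} and \eqref{co2} give
\[
(t-s)\int_B\varphi(x,\nu_u)\dd\Hd\le(t-s)\cF(u,A)+\big(\Lambda|A|\cF(u,A)\big)^{1/2}.
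\]
Since $|B|=0$, outer regularity yields $\int_B\varphi(x,\nu_u)\dd\Hd\le\cF(u,B)$.

\textbf{Step 3:} The upper bound on $S(u)$. Up to a null set, $S(u)$ is covered by countably many $C^1$ graphs. In rotated coordinates each has the form $\Gamma=\{x\in U:x_d=\gamma(x')\}$, where
\[
U=\{x:|x'-x_0'|<\rho,\ |x_d-\gamma(x')|<\rho\}\Subset\Omega .
\]
Let $\chi$ be the characteristic function of the part of $U$ above $\Gamma$. Let $u^1$ and $u^2$ be the even extensions to $U$, under $x_d\mapsto2\gamma(x')-x_d$, of the restrictions of $u$ to the upper and lower parts. Set them equal to zero outside $U$. They are bounded $SBV^2$ functions with $\sigma_{u^k}(\Gamma)=0$, and $u=\chi u^1+(1-\chi)u^2$ in $U$.

For any lattice functions, distinguishing whether $D_b\chi_\e$ vanishes or not, we have
\[
F_\e\big(\chi_\e u^1_\e+(1-\chi_\e)u^2_\e,A\big)\le F_\e(u^1_\e,A)+F_\e(u^2_\e,A)+E_\e(\chi_\e,A).
\]
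We apply this to recovery sequences and use Proposition \ref{spin}. It follows that $\cF(u,\cdot)\le\cF(u^1,\cdot)+\cF(u^2,\cdot)+\cF(\chi,\cdot)$ on $U$. The first two measures on the right vanish on $\Gamma$. Thus $\cF(u,B)\le\int_B\varphi(x,\nu_u)\dd\Hd$ for all Borel sets $B\subset\Gamma\cap S(u)$.
\end{proof}

\begin{proposition}\label{coerc}
Assume (C). If $u$ is bounded and $\cF(u,A)<\infty$, then $u\in SBV^2(A)$ and
\[
\cF(u,A)\ge\frac{\alpha^2}\Lambda\int_A|\nabla u|^2\dd x+\alpha\Hd(S(u)\cap A).
\]
\end{proposition}

\begin{proof}
Write $\mu=\cF(u,\cdot)$. By (C), \eqref{co2} and the coarea formula, $u\in BV(A)$. By outer regularity, for all Borel sets $B\subset A$,
\begin{equation}\label{co3}
\alpha\int_s^t|D\one_{\{u>r\}}|(B)\dd r\le(t-s)\mu(B)+\big(\Lambda|B|\mu(B)\big)^{1/2}.
\end{equation}
Taking $B\subset J_{s,t}$ gives $\mu\ge\alpha\Hd\llcorner S(u)$ in $A$.

Now let $B\subset A\setminus S(u)$, let $\tilde u$ be the approximate limit of $u$, and put $B_k=B\cap\{k\delta\le\tilde u<(k+1)\delta\}$. A point of $B$ lies in the essential boundary of $\{u>r\}$ only if $r=\tilde u$ at that point. So for the set $B_k$ and $(s,t)=(k\delta,(k+1)\delta)$, the left side of \eqref{co3} equals $\alpha|Du|(B_k)$. We sum over $k$, use the Cauchy--Schwarz inequality, and let $\delta\to0$:
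\[
\alpha|Du|(B)\le\big(\Lambda|B|\mu(B)\big)^{1/2}.
\]
Hence the Cantor part of $Du$ vanishes. Differentiating gives $\alpha^2|\nabla u|^2\le\Lambda\,\mathrm d\mu/\mathrm d\mathcal L^d$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Propositions \ref{measure}, \ref{spin} and \ref{repr} give the formulas for $E$, and for $F$ on bounded functions. By truncation and lower semicontinuity, $F(u)=\lim_TF(u_T)$. Since $f(x,0)=0$, monotone convergence extends the formula to $GSBV^2(\Omega)$. The lower semicontinuity of $\cF$ on Lipschitz functions implies that $f(x,\cdot)$ is quasiconvex for a.e.\ $x$ \cite{AF}. For scalar functions this means convex.

(ii) Condition (C$'$) implies (C), because $F'(\chi,A)\le E'(\chi,A)$. Conversely, assume (C) and let $u_\e\to u$. Pass to a subsequence that realizes $\liminf F_\e(u_\e,A)$ and along which $\cF$ is defined. The limit is at least $\cF(u_T,A)$ for every $T$. So Proposition \ref{coerc} gives (C$'$) with $\beta=\min\{\alpha,\alpha^2/\Lambda\}$. Applied to $\ell_\zeta$, it gives the lower bound for $f$.

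(iii) One implication follows from $F_\e\le E_\e$. For the other, let $|u_\e|\le T$, let $F_\e(u_\e)\le C$, and fix $\delta=T/n$. By \eqref{co1} there are levels $r^k_\e\in(k\delta,(k+1)\delta)$, for $-n\le k<n$, such that $E_\e(\one_{\{u_\e>r^k_\e\}})\le C(\delta)$. The sequence $-T+\delta\sum_k\one_{\{u_\e>r_\e^k\}}$ is then precompact, and it is within $\delta$ of $u_\e$. Hence $\{u_\e\}$ is totally bounded.
\end{proof}

\section{Characterization of the Energy Densities}

We now consider stationary coefficients satisfying (M). Apply the ergodic theorem to $g=\sum_\xi(m_\xi+m_\xi\circ\tau_{-\xi})$, to $g\one_{\{g>M\}}$, and to $\sum_{|\xi|>R}m_\xi$. This shows that (A1)--(A3) hold almost surely, so the results of Section 4 are available.

A \emph{flow} is a field $j$ such that
\[
\langle|j||\xi|\rangle<\infty\qquad\text{and}\qquad\sum_\xi(j_\xi-j_\xi\circ\tau_{-\xi})=0\quad\text{a.s.}
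\]
Its mean is $\bar\jmath=\langle j\xi\rangle\in\R^d$. Let $\cJ_\lambda$ be the set of flows with $|j|\le\lambda c$, and let $\cJ=\bigcup_{\lambda>0}\cJ_\lambda$.

\begin{lemma}\label{dual}
We have
\[
\ph(\zeta)=\max_{j\in\cJ_1}\bar\jmath\cdot\zeta,\qquad
\fh(\zeta)=\sup_{j\in\cJ}\big(2\bar\jmath\cdot\zeta-\langle j^2/a\rangle\big).
\]
\end{lemma}

\begin{proof}
Under the pairing $\langle jv\rangle$, the dual of $X_1$ consists of the fields with $|j|\le\lambda c$ for some $\lambda$. The least such $\lambda$ is the norm. Since
\[
\langle jD\psi\rangle=\EE\Big[\psi\sum_\xi(j_\xi\circ\tau_{-\xi}-j_\xi)\Big],
\]
the annihilator of $G_1$ is $\cJ$. The first formula now follows from the Hahn--Banach theorem.

By (M), $Y=\{j/a:j\in\cJ\}$ is a linear subspace of the Hilbert space $X_2$, and $\langle jv\rangle$ is the scalar product of $j/a$ and $v$. As $G_1$ is closed in $X_1$, we get $G_1\cap X_2=Y^\perp$. So $\fh(\zeta)$ is the squared norm of the projection of $\ell_\zeta$ onto $\overline Y$. This is the second formula.
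\end{proof}

The next lemma does not use (M).

\begin{lemma}\label{flow}
Let $j$ be a flow. Almost surely, for all $A$, all $\theta\in C_c^\infty(A)$ and all uniformly bounded $u_\e\in\PC_\e$ with $u_\e\to u$ in $L^1(\Omega)$,
\[
\sum_{b=(i,\xi)\in\cB_\e(A)}\e^d\theta(i)j_bD_bu_\e\to-\int_Au\,\bar\jmath\cdot\nabla\theta\dd x .
\]
In particular, if $|j|\le c$, then $E'(\chi,A)\ge|\bar\jmath\cdot D\chi|(A)$ for all $\chi\in L^1(\Omega;\{0,1\})$.
\end{lemma}

\begin{proof}
Set $u_\e=0$ at the lattice points outside $\Omega$. A bond with $\theta(i)\ne0$ that is not in $\cB_\e(A)$ has length at least some fixed $\delta>0$, so $|D_bu_\e|\le C|\xi|/\delta$. By the ergodic theorem for $\sum_{|\xi|>R}|j_\xi||\xi|$, these bonds are negligible. We may therefore sum over all bonds.

Since $j$ is a flow, $\sum_bj_bD_b(\theta u_\e)=0$. So the sum equals
\[
-\sum_\xi\sum_{i\in Z_\e(\Omega)}\e^du_\e(i)\,j_\xi(\tau_{i/\e-\xi}\omega)\,\frac{\theta(i)-\theta(i-\e\xi)}\e .
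\]
For fixed $\xi$, the factor $j_\xi$ converges weakly in $L^1$ to $\EE j_\xi$. The product of the other factors is bounded and converges in measure to $u\,\xi\cdot\nabla\theta$. So the inner sum tends to $\int u\,\EE[j_\xi]\,\xi\cdot\nabla\theta$. In the limit, the terms with $|\xi|>R$ contribute at most $C\,\EE\sum_{|\xi|>R}|j_\xi||\xi|$, which tends to $0$ as $R\to\infty$.

For the last claim, bound $E_\e(\chi_\e,A)$ from below by the sum in the statement, and take the supremum over $|\theta|\le1$.
\end{proof}

For each $\zeta\in\mathbb Q^d$ we fix the following objects:
\begin{itemize}
\item optimizing sequences of flows for both formulas in Lemma \ref{dual};
\item a minimizing sequence of bounded functions $\psi$ for $\ph(\zeta)$;
\item the minimizer $v\in\ell_\zeta+G_1$ for $\fh(\zeta)$, and fields $v_n=\ell_\zeta+D\psi_n$ with $\psi_n$ bounded that converge to $v$ in $X_1$ and almost surely on active bonds.
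\end{itemize}
These are countably many. We fix $\omega$ in the set of full probability on which the ergodic theorem holds for all the associated random variables used below. We then take any subsequence as in Section 4, with densities $f$ and $\varphi$.

\begin{proposition}\label{surf}
If $\chi\in BV(\Omega;\{0,1\})$, then $\varphi(x,\nu_\chi)=\ph(\nu_\chi)$ for $\Hd$-a.e.\ $x\in S(\chi)$.
\end{proposition}

\begin{proof}
By Lemma \ref{flow} and Proposition \ref{spin}, $\varphi(x,\nu_\chi)\ge\bar\jmath\cdot\nu_\chi$ a.e.\ for each of the fixed flows in $\cJ_1$. The supremum of $\bar\jmath\cdot\zeta$ over these flows equals $\ph(\zeta)$ for rational $\zeta$, and hence for all $\zeta$. This proves $\varphi\ge\ph$.

For the converse, let $Q'\Subset Q\Subset\Omega$ be cubes. We first show that for $u\in C_c^\infty(\R^d)$,
\begin{equation}\label{tv}
\int_0^1E'(\one_{\{u>r\}},Q')\dd r\le\int_{Q'}\ph(\nabla u)\dd x .
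\end{equation}
Given $\delta>0$, choose a finite smooth partition of unity $\{\theta_k\}$ on $\overline{Q'}$ and rational vectors $\zeta_k$ with $|\nabla u-\zeta_k|\le\delta$ on $\operatorname{supp}\theta_k$. Among the fixed functions choose $\psi^k$ with $\|\ell_{\zeta_k}+D\psi^k\|_1\le\ph(\zeta_k)+\delta$. Put
\[
u_\e(i)=u(i)+\e\sum_k\theta_k(i)\psi^k(\tau_{i/\e}\omega).
\]
Then $u_\e\to u$ uniformly, and for $i\in Q'$,
\[
|D_bu_\e|\le\sum_k\theta_k(i)\big|(\ell_{\zeta_k}+D\psi^k)_b\big|+\delta|\xi|+C_\delta|\xi|\min\{\e|\xi|,1\}.
\]
Since $\langle c|\xi|\rangle<\infty$, the ergodic theorem gives
\[
\limsup_{\e\to0}\sum_{b\in\cB_\e(Q')}\e^dc_b|D_bu_\e|\le\int_{Q'}\ph(\nabla u)\dd x+C\delta .
\]
The sum on the left equals $\int_\R E_\e(\one_{\{u_\e>r\}},Q')\dd r$. So \eqref{tv} follows from Fatou's lemma.

Apply \eqref{tv} to mollifications $u_n$ of $\chi$. By Jensen's inequality, for large $n$ the right side is at most $\int_{S(\chi)\cap Q}\ph(\nu_\chi)\dd\Hd$. Also, $\one_{\{u_n>r\}}\to\chi$ for every $r\in(0,1)$. Lower semicontinuity and Fatou's lemma bound $E'(\chi,Q')$ by the same quantity. Hence
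\[
\cE(\chi,Q)\le\int_{S(\chi)\cap Q}\ph(\nu_\chi)\dd\Hd
\]
for every cube $Q\Subset\Omega$. We conclude by differentiation.
\end{proof}

\begin{proposition}\label{bulk}
We have $f(x,\zeta)=\fh(\zeta)$ for all $x\in\Omega$ and $\zeta\in\R^d$.
\end{proposition}

\begin{proof}
By continuity we may assume that $\zeta$ is rational.

\textbf{Step 1:} The lower bound. Let $j\in\cJ_\lambda$ be one of the fixed flows, and let $Q\Subset\Omega$ be a cube with $2\lambda|\zeta|\operatorname{diam}Q\le1$. Let $u_\e\to\ell_\zeta$. We truncate $u_\e$ at the extreme values of $\ell_\zeta$ on $Q$. This lowers the energy and does not change the limit in $Q$. Now $|D_bu_\e|\le1/(2\lambda\e)$, and therefore $2j_bD_bu_\e\le c_b/\e$. Since also $2j_bz-j_b^2/a_b\le a_bz^2$ for all $z$, we obtain
\[
W_b(D_bu_\e)\ge2j_bD_bu_\e-j_b^2/a_b .
\]
Multiply by $\e^d\theta(i)$, where $\theta\in C_c^\infty(Q;[0,1])$, and sum over $\cB_\e(Q)$. By Lemma \ref{flow} and the ergodic theorem,
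\[
F'(\ell_\zeta,Q)\ge\big(2\bar\jmath\cdot\zeta-\langle j^2/a\rangle\big)\int_Q\theta\dd x .
\]
Together with \eqref{deff} and Lemma \ref{dual}, this gives $f\ge\fh$.

\textbf{Step 2:} The upper bound. Let $v$ and $v_n=\ell_\zeta+D\psi_n$ be the fields fixed above. The oriented sum of $v_n$ along any cycle of active bonds is zero, and so the same is true for $v$. Hence there is $y_\e\in\PC_\e$ with $D_by_\e=v_b$ on all active bonds. We have no control on the size of $y_\e$, and we correct it by adding jumps. Set
\[
u^n_\e(i)=\zeta\cdot i+\e\psi_n(\tau_{i/\e}\omega),\qquad
u^{n,s}_\e=y_\e+\delta\Big\lfloor\frac{u^n_\e-y_\e}\delta+s\Big\rfloor ,
\]
where $\delta>0$ and $s\in[0,1)$. Then $|u^{n,s}_\e-u^n_\e|\le\delta$.

If the integer part is the same at both endpoints of an active bond $b$, then $W_b(D_bu^{n,s}_\e)\le a_bv_b^2$. The values of $s$ for which it differs form a set of measure at most $\e|(v_n-v)_b|/\delta$, and for these we use $W_b\le c_b/\e$. So for a cube $Q\subset\Omega$ and a suitable $s=s(\e)$,
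\[
F_\e(u^{n,s}_\e,Q)\le\sum_{b\in\cB_\e(Q)}\e^d\Big(a_bv_b^2+\frac{c_b|(v_n-v)_b|}\delta\Big).
\]
By the ergodic theorem, the $\limsup$ is at most $|Q|\big(\fh(\zeta)+\|v_n-v\|_1/\delta\big)$. We let $n\to\infty$, then $\delta\to0$, and take a diagonal sequence. It converges to $\ell_\zeta$, so $F''(\ell_\zeta,Q)\le|Q|\fh(\zeta)$.
\end{proof}

It remains to compare $\fh$ with $\hh$. A \emph{cocycle} is a family of random variables $z(x)$, $x\in\Z^d$, with $z(x+y)=z(x)+z(y)\circ\tau_x$.

\begin{lemma}\label{cocycle}
Let $z$ be a cocycle with $z(e_k)\in L^1(\PP)$ for all $k$, and put $\eta_k=\EE z(e_k)$. There are $\psi_n\in L^\infty(\PP)$ such that, for every $\xi$,
\[
(D\psi_n)_\xi\to z(\xi)-\eta\cdot\xi\ \text{ in probability},\qquad|(D\psi_n)_\xi|\le|z(\xi)|+C|\xi| .
\]
\end{lemma}

\begin{proof}
Subtracting $\ell_\eta$, we may assume $\eta=0$. By Birkhoff's theorem, $z(ne_k)/n$ converges in $L^1$. The limit is invariant under every $\tau_x$, because
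\[
z(ne_k)\circ\tau_x-z(ne_k)=z(x)\circ\tau_{ne_k}-z(x)
\]
is bounded in $L^1$. By ergodicity the limit is zero. Thus $\EE|z(x)|\le\sum_k\EE|z(x_ke_k)|=o(|x|)$.

Let $I_n=[-n,n]^d\cap\Z^d$. Choose $T_n\to\infty$ with $T_n=o(n)$ and $\max_{I_n}\EE|z(x)|=o(T_n)$, and define
\[
\psi_n=-\frac1{\#I_n}\sum_{x\in I_n}z(x)_{T_n}.
\]
We have $z(x)\circ\tau_\xi=z(x+\xi)-z(\xi)$. Shifting the box by $\xi$, we find
\[
(D\psi_n)_\xi=\frac1{\#I_n}\sum_{x\in I_n}\Big(z(x)_{T_n}-(z(x)-z(\xi))_{T_n}\Big)+O\big(|\xi|T_n/n\big).
\]
Each summand is bounded in modulus by $|z(\xi)|$. It equals $z(\xi)$ when $|z(x)|$ and $|z(\xi)|$ are at most $T_n/2$. The probability of this event tends to $1$, uniformly in $x\in I_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stoch}]
(i) The set $S(u)$ is covered, up to a null set, by countably many jump sets of characteristic functions. So Propositions \ref{surf} and \ref{bulk} identify, on $GSBV^2(\Omega)$, the limit given by Theorem \ref{main}. Every subsequence has a further subsequence with this limit, which proves the claim. The same argument applies to $E_\e$.

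(ii) If $N=\{0\}$, the means of the fixed flows in $\cJ_1$ span $\R^d$. Applying Lemma \ref{flow} to $d$ of them that form a basis, we obtain (C), and Theorem \ref{main}(ii) applies. If $0\ne\nu\in N$, then $F''$ vanishes on the smooth functions of $\nu\cdot x$. By lower semicontinuity it vanishes on all bounded measurable functions of $\nu\cdot x$, and some of these are not in $GSBV^2(\Omega)$. If $N=\R^d$, then $F''$ vanishes on a dense set, hence everywhere.

(iii) It suffices to show that
\begin{equation}\label{split}
\text{every }g\in G_1\cap X_2\text{ belongs to }\ell_\eta+G_2\text{ for some }\eta\in\R^d .
\end{equation}
Indeed, such an $\eta$ satisfies $\ell_\eta\in G_1$, so \eqref{split} gives $G_1\cap X_2=G_2+\{\ell_\eta:\eta\in N\}$.

All nearest-neighbour bonds are active, and $g$ sums to zero along active cycles. So the sum $z(x)$ of $g$ along an active path from $0$ to $x$ defines a cocycle, and $z(\xi)=g_\xi$ on active bonds. Moreover,
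\[
\EE|z(e_k)|\le\|g\|_2\,\EE[1/a_{e_k}]^{1/2}<\infty .
\]
By Lemma \ref{cocycle}, (M) and dominated convergence, $D\psi_n\to g-\ell_\eta$ in $X_2$.
\end{proof}

\begin{remark}
The inequality $\fh\le\hh$ can be strict. Take nearest-neighbour bonds with $a=1$, and $c_{e_k}=1$ for $k\ge2$. Let $c_{e_1}$ be constant on the hyperplanes $x_1=n$, with independent values uniformly distributed in $(0,1)$. The field with $v_{e_1}=\delta^{-1}\one_{\{c_{e_1}<\delta\}}$ and all other components zero defines a cocycle with mean $e_1$. So $v\in\ell_{e_1}+G_2$ by Lemma \ref{cocycle}, and $\|v\|_1\le\delta$. Hence $e_1\in N$ and $\fh(e_1)=0$, while $\hh(e_1)=1$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{perc}]
We work on the product space of the thresholds, where (M) holds.

\textbf{Step 1:} Finite clusters. Let $\iota$ be the indicator of the event that the active cluster of $0$ is infinite. Suppose that $v\in X_2$ sums to zero along active cycles. We claim that $(1-\iota)v\in G_2$.

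If $\iota=0$, let $-\psi$ be the average, over the points $x$ of the cluster of $0$, of the sum of $v$ along an active path from $0$ to $x$. If $\iota=1$, let $\psi=0$. Then $D\psi=(1-\iota)v$ on active bonds, and $D\psi_T\to D\psi$ in $X_2$ by dominated convergence. This proves the claim. For $p<p_c$ we can take $v=\ell_\zeta$, and we get $N=\R^d$. From now on let $p>p_c$.

\textbf{Step 2:} $N=\{0\}$. Choose $\delta>0$ with $\PP(c>\delta)>p_c$, and apply (P1) to the bonds with $c>\delta$. For bounded $\psi$, the function $x_1+\psi(\tau_x\omega)$ increases by at least $2n-2\|\psi\|_\infty$ along each of the paths. Taking expectations,
\[
(2n+1)^d\|\ell_{e_1}+D\psi\|_1\ge(1-o(1))\,\delta\beta n^{d-1}\big(2n-2\|\psi\|_\infty\big).
\]
So $\ph(e_1)\ge2^{1-d}\delta\beta>0$. The proper subspace $N$ is invariant under the symmetries of the cube, and is therefore trivial.

\textbf{Step 3:} $\fh=\hh$. We verify \eqref{split}. Let $\pi(x)$ be the point of the infinite cluster closest to $x$ in the maximum norm, with ties broken lexicographically. Given $g\in G_1\cap X_2$, let $z(x)$ be the sum of $g$ along an active path from $\pi(0)$ to $\pi(x)$. This is a cocycle.

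Let $R$ be the least integer such that $\pi(0)$ and $\pi(e_k)$ are joined by an active path in $[-R,R]^d$. Then $|z(e_k)|$ is at most the sum of $|g|$ over the active bonds of this box. By the Cauchy--Schwarz inequality and (P2),
\[
\EE|z(e_k)|\le C\|g\|_2\sum_{x\in\Z^d}\PP(R\ge|x|_\infty)^{1/2}<\infty .
\]
Let $\eta$ and $\psi_n$ be as in Lemma \ref{cocycle}. On active bonds we have $\iota z(\xi)=\iota g_\xi$ and $D(\iota\psi_n)=\iota D\psi_n$. By dominated convergence, $\iota(g-\ell_\eta)\in G_2$. By Step 1, also $(1-\iota)(g-\ell_\eta)\in G_2$. So \eqref{split} holds, and $\fh=\hh$ by Step 2.

By cubic symmetry $\hh(\zeta)=\kappa|\zeta|^2$, and $\kappa>0$ because $N=\{0\}$. Conditioning $\psi$ on the set of active bonds does not increase $\|\ell_\zeta+D\psi\|_2$, so $\kappa$ depends only on $p$ and $d$. The corollary now follows from Theorem \ref{stoch}.
\end{proof}

\section{Optimality of the Second Moment}

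To prove Theorem \ref{sharp} we build weak planes that are bridged by long strong fibres. A spin interface has to cut the fibres or go around them. The membrane can instead stretch them at almost no cost.

\begin{proof}[Proof of Theorem \ref{sharp}]
\textbf{Step 1:} The medium. Let $\Sigma$ be the set of pairs $\omega=(\omega_1,\omega_2)$ of $2$-adic integers with the Haar measure, and let $\tau_x\omega=\omega+(x_1,x_2)$. This action is ergodic. For $k\ge1$ set
\[
n_k=2^{4^k},\qquad L_k=4^{-k}n_k^2 .
\]
A \emph{slab of level $k$} with centre $p\in\Z$ is a set $\{x\in\Z^d:|x_1-p|\le n_k\}$ with $p+\omega_1\equiv0\pmod{L_k}$. We retain a slab if it meets no slab of higher level. Since $L_k>2n_k$, the retained slabs are pairwise disjoint. The \emph{fibres} of such a slab are its lines in direction $e_1$ with $x_2+\omega_2\equiv0\pmod{n_k}$.

We define a flow $j$ on nearest-neighbour bonds. Start with $j_{e_1}=2$ and all other components zero. Consider a retained slab of level $k$ with centre $p$, and one of its fibres, at height $x_2=s$. In the $(x_1,x_2)$-plane through this fibre, add a unit anticlockwise circulation around each of the rectangles
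\[
[p+1-t,\,p+t]\times[s,\,s+t],\qquad1\le t<n_k .
\]
Do this for all retained slabs and all their fibres. The resulting field is stationary and divergence free, and has the following properties.
\begin{itemize}
\item $|j_{e_2}|\le1$, because the vertical sides of the rectangles have no bond in common.
\item On a fibre of level $k$ we have $2\le j_{e_1}\le n_k+1$. Off the fibres, $j_{e_1}\in\{1,2\}$.
\item Off the fibres, $j_{e_1}=1$ on all bonds from $x_1=p$ to $x_1=p+1$.
\item In a retained slab of level $k$, the average of $j_{e_1}$ over $n_k$ consecutive values of $x_2$ is $2$. Hence $\EE j_{e_1}=2$.
\end{itemize}
Set $c_{e_1}=j_{e_1}$, $c_{e_l}=1$ for $l\ge2$, and $a_{e_l}=1$ for all $l$. A given bond lies on a fibre of level $k$ with probability at most $3/L_k$. Thus, for $q<2$,
\[
\EE c_{e_1}^q\le2^q+3\sum_k4^k(n_k+1)^qn_k^{-2}<\infty .
\]
Since $|j|\le c$ and $\bar\jmath\cdot e_1=2$, Lemma \ref{flow} gives $E'(\chi)\ge2$ almost surely.

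\textbf{Step 2:} A cheaper crack. Let $p_k$ be the centre of level $k$ in $[0,L_k)$. Its slab fails to be retained with probability at most $\sum_{l>k}4n_l/L_l$, which is summable in $k$. By the Borel--Cantelli lemma, almost surely it is retained for all large $k$. Put
\[
\e_k=2^kn_k^{-2},\qquad t_k=\lfloor n_k/k\rfloor .
\]
On the lines that contain the fibres of this slab, define
\[
u_k(\e_kx)=\Big(\frac{x_1-p_k}{t_k}\vee0\Big)\wedge1 .
\]
On all other lines in direction $e_1$, define $u_k(\e_kx)=\one_{\{x_1>p_k\}}$. Since $\e_kL_k=2^{-k}\to0$, we have $u_k\to\chi$ in $L^1(\Omega)$.

Each line of the second kind has one broken bond, with threshold $1$. Together these lines cost at most $1+o(1)$. At most $C\e_k^{1-d}/n_k$ lines of the first kind meet $\Omega$. Each of them has elastic energy at most $\e_k^{d-2}/t_k$. It differs from its neighbours across at most $2t_k$ bonds in direction $e_2$, each costing at most $\e_k^{d-1}$. The bonds in the other directions cost nothing. Therefore
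\[
F_{\e_k}(u_k)\le1+o(1)+\frac C{\e_kn_kt_k}+\frac{Ct_k}{n_k}\le1+o(1)+Ck2^{-k}+\frac Ck .
\]
So $F''(\chi)\le1$ along the sequence $\e_k$.
\end{proof}

\end{document}
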